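\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\sA}{\mathcal A}
\newcommand{\sH}{\mathcal H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cl}{cl}

\title{A Short Computation of the Cohomology of Patashnick's Category of Mixed Elliptic Motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

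\begin{document}
\maketitle

\begin{abstract}
Patashnick attached a category of mixed motives to an elliptic curve $E$ without complex multiplication. Under strong forms of the Beilinson--Soul\'e conjecture, he showed that its extension groups vanish in negative weight and agree with motivic cohomology. We give a short proof of this theorem. The cycle computation comes from squaring one divisor on $E^4$, and the extension groups are read off from the primitive elements of a tensor coalgebra. The vanishing statement turns out to need no conjecture.
\end{abstract}

\section{Introduction}

One way to build an abelian category of mixed motives is to start from a differential graded algebra (DGA) of algebraic cycles and take comodules over $H^0$ of its bar construction. Bloch and Kriz \cite{BK} did this for mixed Tate motives. Patashnick \cite{P} (see also Bloch \cite{B2}) did it for the motives generated by an elliptic curve. The first test of such a category is whether it has the right extension groups. The cohomology theorem of \cite{P} says that it does, and our purpose is to give a simple proof.

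Throughout, $E$ is an elliptic curve without complex multiplication over a number field $k\subset\C$, and all cycles and Chow groups have rational coefficients. Put $V=h^1(E)=H^1(E(\C),\Q)$, $G=GL(V)$ and $\Q(-1)=\wedge^2V$. The irreducible representations of $G$ are
$$S_{n,m}=\Sym^nh^1(E)(-m),\qquad n\ge0,\ m\in\Z.$$
A scalar $t$ acts on $S_{n,m}$ by $t^{n+2m}$, and we call $n+2m$ the \emph{weight}. A representation is \emph{effective} if all its constituents have $m\geq0$.

In section 2 we recall Patashnick's DGA $\sA_E$, his category $\fM(E)$, and its effective version $\fM(E)^{\eff}$. The properties at issue are the following. For $\fM(E)^{\eff}$ one allows only $m\ge0$.

\begin{description}
\item[Simple objects:] The $S_{n,m}$ form a complete list, without repetition, of the simple objects.

\item[Vanishing in negative degrees:] $\Ext^1(S,S')=0$ if $S,S'$ are simple and the weight of $S$ is at most that of $S'$. In particular, $\Ext^1(\Sym^nh^1(E)(m),\Q)=0$ for $m>2n$, which is the statement in \cite{P}.\footnote{A footnote in \cite{P} gives a two-variable version that compares the numbers $m-2n$. We read this as a misprint for $2m-n$. As printed it would make $\Ext^1(\Q,h^1(E)(1))$ vanish, whereas this group should be $E(k)\otimes\Q$.}

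\item[Agreement with motivic cohomology:]
$$\Ext^1(S_{n,m},\Q)\cong CH^{n+m}(E^n,2m+n-1)_{\sgn}.$$
Here $\sgn$ is the subspace on which each transposition of two factors, and the inversion of each factor, acts by $-1$.\footnote{The inversions are built into the definition of $\sA_E$ in \cite{P}. The case $n=1$, $m=0$ shows that they must be included here.}
\end{description}

We first check that the categories have the expected shape (compare \cite[Theorem 1.0.1]{P}).

\begin{thm}\label{simple}
Both $\fM(E)$ and $\fM(E)^{\eff}$ satisfy {\bf Simple objects}. So does the Tannakian category $\fM(E)^\flat$ of section \ref{categories}, which equals $\fM(E)$ when $\sA_E$ is cohomologically connected.
\end{thm}

Here \emph{cohomologically connected} means that $H^0=\Q$ and $H^i=0$ for $i<0$. The main theorem is the following.

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item[(a)] Both $\fM(E)$ and $\fM(E)^{\eff}$ satisfy {\bf Vanishing in negative degrees}.
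\item[(b)] If $\sA_E$ is cohomologically connected, both satisfy {\bf Agreement with motivic cohomology}.
\item[(c)] If $\sA_E$ is a $K(\pi,1)$ in Sullivan's sense, then for every $i\geq0$
$$\Ext^i_{\fM(E)}(S_{n,m},\Q)\cong CH^{n+m}(E^n,2m+n-i)_{\sgn}.$$
\end{enumerate}
\end{thm}

Parts (a) and (b) contain \cite[Theorem 1.0.2]{P}. That theorem assumes cohomological connectedness for (a). For (b) it also assumes that the cohomology is concentrated in degree one, although \cite[Proposition 3.1.1]{P} is already stated without this. Part (c) covers the restatement \cite[Theorem 3.3.3]{P}, read in all degrees. The special elements of \cite[section 4]{P} are a separate result, which we do not treat.

The proof in \cite{P} passes to the quotients $\Sym^2E$ and $E/\pm1$, applies the projective bundle theorem to each, and follows the resulting summands through Young symmetrizers. It then reaches the Ext groups by way of minimal models and Lie coalgebra cohomology. The closest later work is that of Cao. In \cite{Ca1} he treats a variant of $\sA_E$ inside Voevodsky's category, using Schur functors and Kimura's results \cite{Ki} that the symmetric square of the Chow motive $h^1(E)$ is the Lefschetz motive and that its symmetric cube is zero. The passage to an abelian category uses the cell modules, minimal models and $t$-structures of \cite{Ca2}. Kimura and Terasoma \cite{KT} and Iwanari \cite{I} give other constructions. These works have further aims, such as the comparison with Voevodsky's motives, about which we say nothing.

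Our proof of (a) and (b) has three steps.
\begin{enumerate}
\item In $\sA_E$, degree never exceeds weight. This alone gives (a).
\item A fibre of the sum map $E^4\to E$ has square zero. The odd part of this equation is a three-term relation, which gives an explicit inverse to multiplication by the class $\Delta-\Delta^-$. With Schur--Weyl duality this computes $H^*(\sA_E)$.
\item A cohomologically connected DGA contains a quasi-isomorphic connected one. For the latter, the primitive elements of $H^0$ of the bar complex are just the closed words of length one.
\end{enumerate}
No quotient varieties, finite-dimensionality theorems or triangulated categories are used. Minimal models appear only because the hypothesis of (c) is phrased in terms of them.

Several ingredients are known. The three-term relation is in Tavakol \cite[Proposition 4.2]{T}, where it is derived from Getzler's relation. Pulling back a vanishing power of a theta divisor is a familiar source of such relations; see \cite{CGJZ}. Our Lemma \ref{cycles} is a concrete form of the two results of Kimura just mentioned, and combining those with Schur--Weyl duality is the idea of \cite[Lemma 2.1]{Ca1}. The connected subalgebra is a classical device from Chen's theory of the reduced bar construction (see \cite{Ch}), and the description of $\Ext^1$ by primitive elements is standard. What we add is step 1, the short derivation in step 2, and the observation that these elementary tools suffice.

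Section 2 sets up the algebras and categories and proves Theorem \ref{simple}. Section 3 proves Theorem \ref{main}.

\section{The Cycle DGA and Its Comodules}

This section recalls the constructions of \cite{P}, with the signs and the augmentation written out.

\subsection{Notation and Standard Facts}

Let $\mathcal Z^p(X,c)$ be the space of codimension $p$ cycles on $X\times(\mathbb P^1-\{1\})^c$ that meet all faces properly and are alternating under $(\Z/2\Z)^c\rtimes\Sigma_c$. It is zero for $c<0$. We use four standard facts.

\begin{description}
\item[Higher Chow groups] (\cite{B1}, \cite[\S\S4--5]{Le}). The homology of $(\mathcal Z^p(X,\bullet),\partial)$ is $CH^p(X,\bullet)$. The alternated external product $\times$ is associative, satisfies the Leibniz rule, and is graded commutative in $c$ up to exchanging the two varieties. For smooth projective varieties, $CH^*(X,c)$ is a $CH^*(X)$-module, with pull-backs and push-forwards obeying the projection formula and flat base change.

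\item[The theorem of the cube] (\cite[\S6]{Mu}). If $\theta\in CH^1(E)$ is the class of the origin, then $f\mapsto f^*\theta$ is a quadratic form on the group $\Hom(E^b,E)$.

\item[Schur--Weyl duality] (\cite[Chapter 9]{Pr}). The map $\Q[\Sigma_b]\to\End_G(V^{\otimes b})$ is onto. As $\dim V=2$, its kernel $J$ is the two-sided ideal generated by $\sum_{\sigma\in\Sigma_3}\sgn(\sigma)\sigma$, and is zero if $b\le2$.

\item[Cycle classes] (\cite[\S2]{MZ}). The Hodge group of $E$ is $SL(V)$, since $E$ has no complex multiplication. Hence the Hodge classes in $V^{\otimes2p}(p)$ are $G$-invariant.
\end{description}

A cycle or class is \emph{odd} (resp.\ \emph{even}) in a coordinate $x_j\in E$ if $x_j\mapsto-x_j$ acts on it by $-1$ (resp.\ $+1$). A superscript $-$ denotes the part that is odd in every such coordinate. Let $\Delta,\Delta^-\subset E^2$ be the diagonal and the antidiagonal, and put
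$$\delta=\tfrac12(\Delta-\Delta^-)\in\mathcal Z^1(E^2,0)^-.$$
This cycle is symmetric. The curves $\Delta$ and $\Delta^-$ have self-intersection zero and meet in $E[2]$, so
\begin{equation}\label{loop}
\deg(\delta^2)=-2.
\end{equation}

\subsection{The DGAs $\sA^{\eff}$ and $\sA_E$}

Let $\Sigma_b$ act on cycles on $E^b$ on the right by $z\cdot\sigma=\sgn(\sigma)\sigma^*z$. For $b\ge0$ and $w\equiv b\pmod2$, put $p=(b+w)/2$ and
$$\sA^i_{b,w}=\mathcal Z^p(E^b,w-i)^-\otimes_{\Q[\Sigma_b]}V^{\otimes b}(b-p).$$
This is a representation of $G$ of weight $w$. For $z\in\mathcal Z^p(E^b,c)^-$ and $z'\in\mathcal Z^{p'}(E^{b'},c')^-$ set
$$d(z\otimes v)=(-1)^b\partial z\otimes v,\qquad
(z\otimes v)(z'\otimes v')=(-1)^{cb'}(z\times z')\otimes(v\otimes v').$$
(The sign in the product is that of \cite{Ca1}.) These rules make $\widetilde\sA=\bigoplus_{b,w}\sA_{b,w}$ a DGA. It is graded commutative, because $i\equiv b+c\pmod 2$ and exchanging the factors introduces the sign $(-1)^{cb'+c'b+cc'+bb'}=(-1)^{(b+c)(b'+c')}$.

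The bar construction requires an augmentation. By the K\"unneth formula, $H^*(E^b)^-$ is $V^{\otimes b}$, placed in degree $b$. So the cohomology class $\cl(z)$ of $z\in\mathcal Z^p(E^b,0)^-$ vanishes unless $b=2p$, and then it is a $G$-invariant element of $V^{\otimes b}(p)$. Let $\langle\ ,\ \rangle$ be the $b$-th tensor power of the pairing $V\otimes V\to\Q(-1)$, and define
$$\epsilon(z\otimes v)=\langle\cl(z),v\rangle\ \text{ if }c=0,\qquad\epsilon(z\otimes v)=0\ \text{ if }c>0.$$
This is well defined, since classes of degree one anticommute and so $\cl(z\cdot\sigma)=\sigma^{-1}\cl(z)$. It is $G$-equivariant and multiplicative, and it kills boundaries.

The invariants of $V^{\otimes2}(1)$ form the line of antisymmetric tensors, and $\cl(\delta)\ne0$ by \eqref{loop}. So there is a unique $\omega$ on this line such that
$$\eta=\delta\otimes\omega\in\sA^0_{2,0}$$
satisfies $\epsilon(\eta)=1$. The element $\eta$ is closed and $G$-invariant.

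\begin{defn}
We put
$$\sA^{\eff}=\bigoplus_{b\ge0}\sA_{b,b},\qquad
\sA_E=\widetilde\sA/(\eta-1)=\bigoplus_{w\in\Z}\varinjlim_b\sA_{b,w},$$
where the transition maps are multiplication by $\eta$. Both are augmented by $\epsilon$.
\end{defn}

\begin{remark}
These are the algebras of \cite[sections 2.2 and 2.3]{P}. The index used there is $a=b-p$, and the range $0\le a<b$ is cofinal. The normalization of $\eta$ does not affect the algebra: multiplying $\sA_{b,w}$ by $\lambda^{b-p}$ is an automorphism of $\widetilde\sA$ that fixes $\sA^{\eff}$ and sends $\eta$ to $\lambda\eta$. There is no other choice of equivariant augmentation, by Remark \ref{unique}.
\end{remark}

\subsection{The Categories $\fM(E)^{\eff}$ and $\fM(E)$}\label{categories}

From now on $\sA$ denotes either $\sA_E$ or $\sA^{\eff}$. Its bar complex
$$B(\sA)=\bigoplus_{r\ge0}\bigl((\ker\epsilon)[1]\bigr)^{\otimes r}$$
is spanned by words $[a_1|\cdots|a_r]$ of degree $\sum(\deg a_j-1)$. The differential is the usual signed sum of the terms obtained by differentiating one letter or multiplying two adjacent letters. With the shuffle product and the coproduct
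$$\psi[a_1|\cdots|a_r]=\sum_{j=0}^r[a_1|\cdots|a_j]\otimes[a_{j+1}|\cdots|a_r],$$
it is a differential graded Hopf algebra. Filtering by length and applying the K\"unneth formula shows that $B$ preserves quasi-isomorphisms. It also shows that $H^{<0}(B(\sA))=0$ if $\sA$ is cohomologically connected.

\begin{defn}
Let $\sH=H^0(B(\sA))$, a coalgebra under the bidegree $(0,0)$ component of $\psi$. For $\sA=\sA_E$, the category $\fM(E)$ consists of the finite-dimensional representations $M$ of $G$ with a $G$-equivariant coaction $\rho:M\to M\otimes\sH$. Taking $\sA=\sA^{\eff}$ and effective $M$ gives $\fM(E)^{\eff}$. We give $S_{n,m}$ the trivial coaction $s\mapsto s\otimes1$.
\end{defn}

The tensor structure needs a little care, since the $(0,0)$ component of $\psi$ is not evidently multiplicative if $B(\sA_E)$ has cohomology in both positive and negative degrees. Let $\sH^\flat$ be the quotient of $H^*(B(\sA_E))$ by the ideal generated by the homogeneous elements of nonzero degree. This is a Hopf ideal, so $\sH^\flat$ is a commutative Hopf algebra. Its finite-dimensional equivariant comodules form the Tannakian category
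$$\fM(E)^\flat=\mathrm{Rep}\bigl((\Spec\sH^\flat)\rtimes G\bigr).$$
The coalgebra $\sH^\flat$ is a quotient of $\sH$, and equals $\sH$ if $H^{<0}(B(\sA_E))=0$.

\begin{lem}\label{positive}
We have $\sH=\Q\oplus\sH_+$, where $\sH_+$, the kernel of the counit, has only positive weights. The same holds for $\sH^\flat$.
\end{lem}

\begin{proof}
Since $\sA^i_{b,w}=0$ for $i>w$, the weight of a letter is at least its degree. In a word of degree zero and length $r$, the degrees of the letters add up to $r$. So the word has weight at least $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Let $M\ne0$ be an object of one of the three categories, and let $x\in M$ have lowest weight. The element $\rho(x)-x\otimes1$ of $M\otimes\sH_+$ (or $M\otimes\sH_+^\flat$) has the same weight as $x$, so it is zero by Lemma \ref{positive}. Thus $M$ contains some $S_{n,m}$ with trivial coaction. The $S_{n,m}$ are simple and pairwise non-isomorphic because they are so as representations of $G$. The other assertions were checked above.
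\end{proof}

\section{The Computation of the Extension Groups}

We express $\Ext^1$ in terms of $\sH$, compute $H^*(\sA)$, and then connect the two. Only the last step is conditional.

\subsection{Extensions and Primitive Elements}

Let $\Prim\sH\subset\sH_+$ be the space of $x$ with $\psi(x)=x\otimes1+1\otimes x$. For simple objects $S$ and $S'$ we have
\begin{equation}\label{ext}
\Ext^1(S,S')=\Hom_G(S,S'\otimes\Prim\sH).
\end{equation}
Indeed, $G$ is reductive, so an extension splits as $S'\oplus S$ over $G$. The coaction on $s\in S$ is then $s\otimes1+f(s)$ for an equivariant map $f:S\to S'\otimes\sH$. The comodule axioms say exactly that $f$ takes values in $S'\otimes\Prim\sH$. Since the coaction on $S'$ is trivial, $f$ does not depend on the splitting.

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Lemma \ref{positive}, every weight of $S'\otimes\Prim\sH$ exceeds that of $S'$. Now apply \eqref{ext}.
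\end{proof}

The geometric content of the rest of the theorem is the following unconditional statement.

\begin{prop}\label{cohomology}
For all $n\geq0$ and $i,m\in\Z$,
$$\Hom_G(S_{n,m},H^i(\sA_E))\cong CH^{n+m}(E^n,2m+n-i)_{\sgn}.$$
The map $H^i(\sA^{\eff})\to H^i(\sA_E)$ is an isomorphism onto the sum of the isotypic components with $m\ge0$.
\end{prop}

\subsection{One Relation on $E^4$ and the Cycle Groups}

Write $\delta_{ij}$ and $\theta_i$ for the pull-backs of $\delta$ and $\theta$ along $(x_i,x_j)$ and $x_i$. By definition,
$$2\delta_{ij}=(x_i-x_j)^*\theta-(x_i+x_j)^*\theta.$$
Since $f\mapsto f^*\theta$ is quadratic, it follows that
$$(x_1+x_2+x_3+x_4)^*\theta=\sum_i\theta_i-\sum_{i<j}\delta_{ij}\qquad\text{in }CH^1(E^4).$$
The left side has square zero, as it is pulled back from a curve. On the right, $\theta_i$ is even in every coordinate, while $\delta_{ij}$ is odd in $x_i,x_j$ and even in the other two. Squaring and keeping the part that is odd in all four coordinates gives
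\begin{equation}\label{three}
\delta_{12}\delta_{34}+\delta_{13}\delta_{24}+\delta_{14}\delta_{23}=0\qquad\text{in }CH^2(E^4).
\end{equation}

\begin{lem}\label{cycles}
Let $X$ be smooth and projective over $k$.
\begin{enumerate}
\item[(i)] The map $u\mapsto\delta\times u$ is an isomorphism from $CH^{p-1}(X,c)$ onto the space of classes in $CH^p(E^2\times X,c)$ that are odd and symmetric in $x_1,x_2$.
\item[(ii)] A class in $CH^p(E^3\times X,c)$ that is odd and symmetric in $x_1,x_2,x_3$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\int_j$ for push-forward along the projection that forgets $x_j$. If $u(x_j)$ is odd in $x_j$ and does not involve $x_i$, then
\begin{equation}\label{reproduce}
\int_j\delta_{ij}\,u(x_j)=\tfrac12\bigl(u(x_i)-u(-x_i)\bigr)=u(x_i).
\end{equation}
Put $Tz=\int_1\int_2\delta_{12}\,z$.

(i) By \eqref{loop} we have $T(\delta\times u)=-2u$, so the map is injective. Let $z$ be odd in both coordinates. Multiply \eqref{three} by $z(x_3,x_4)$ and apply $\int_3\int_4$. By \eqref{reproduce} the result is
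$$\delta\times Tz+z(x_1,x_2)+z(x_2,x_1)=0.$$
If $z$ is symmetric, this says that $z=\delta\times(-\frac12Tz)$.

(ii) By (i) for $E\times X$, such a class is $z=\delta_{12}\,u(x_3)$, where $u=-\frac12Tz$ is odd in $x_3$. By symmetry we also have $z=\delta_{23}\,u(x_1)$. Applying $T$ to the first expression gives $-2u$. Applying it to the second gives $u$, by two uses of \eqref{reproduce}. Hence $u=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cohomology}]
Fix $b,w,i$. Put $p=(b+w)/2$ and $C=CH^p(E^b,w-i)^-$. Taking eigenspaces and coinvariants of finite groups is exact over $\Q$, so
$$H^i(\sA_{b,w})=C\otimes_{\Q[\Sigma_b]}V^{\otimes b}(b-p).$$
The action on $C$ is twisted by the sign, so Lemma \ref{cycles}(ii) says that $CJ=0$.

The constituents of $V^{\otimes b}(b-p)$ are the $S_{n,m}$ with $n+2m=w$ and $n\le b$. Fix one, and write $b=2r+n$. Let $e\in\Q[\Sigma_b]$ be the idempotent that antisymmetrizes each of the first $r$ pairs of letters and symmetrizes the last $n$ letters. Then
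$$eV^{\otimes b}(b-p)=\omega^{\otimes r}\otimes S_{n,m}\cong S_{n,m}.$$
By Schur--Weyl duality, $\Hom_G(S_{n,m},V^{\otimes b}(b-p))=(\Q[\Sigma_b]/J)e$. Therefore
$$\Hom_G(S_{n,m},H^i(\sA_{b,w}))=(C/CJ)e=Ce,$$
where $z\in Ce$ corresponds to the map $s\mapsto z\otimes\omega^{\otimes r}\otimes s$.

The space $Ce$ consists of the odd classes that are symmetric in each of the first $r$ pairs of coordinates and alternating in the last $n$. The isomorphism of Lemma \ref{cycles}(i) commutes with automorphisms of $X$. Applying it $r$ times, and noting that $p-r=n+m$, we obtain an isomorphism
\begin{align*}
CH^{n+m}(E^n,w-i)_{\sgn}&\ \xrightarrow{\ \sim\ }\ \Hom_G(S_{n,m},H^i(\sA_{b,w})),\\
u&\ \longmapsto\ \bigl(s\mapsto\eta^r\cdot(u\otimes s)\bigr).
\end{align*}
These isomorphisms are compatible with multiplication by $\eta$. So the $S_{n,m}$-component of the direct system $H^i(\sA_{b,w})$ is zero for $b<n$ and constant for $b\ge n$. Passing to the limit proves the first assertion. The weight $w$ part of $\sA^{\eff}$ is the term $b=w$, and $w\ge n$ means $m\ge0$. This proves the second.
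\end{proof}

\begin{remark}\label{unique}
An equivariant augmentation of $\sA$ factors through the projection to the complex $\sA^G$. This complex has weight zero, so it lies in degrees $\le0$, and $H^0(\sA^G)=\Q$ by the proposition. Hence the augmentation is unique.
\end{remark}

\subsection{Cohomological Connectedness, and the End of the Proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Proposition \ref{cohomology}, $\sA^{\eff}$ is cohomologically connected if $\sA_E$ is, so we can treat both at once. Choose a $G$-stable complement $W$ to $d\sA^0$ in $\sA^1$, and put
$$\sA'=\Q\oplus W\oplus\sA^2\oplus\sA^3\oplus\cdots.$$
This is a $G$-stable sub-DGA. Its inclusion is a quasi-isomorphism: in degrees $\le0$ by hypothesis, and in positive degrees because $W\cap\ker d\cong H^1(\sA)$ and $dW=d\sA^1$. Hence $\sH=H^0(B(\sA'))$.

The complex $B(\sA')$ is zero in negative degrees, and in degree zero it is the tensor coalgebra $\bigoplus_rW^{\otimes r}$. So $\sH$ is the subcoalgebra of its closed elements. The primitive elements of a tensor coalgebra are the words $[a]$ of length one, and $[a]$ is closed exactly when $da=0$. Thus
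$$\Prim\sH=W\cap\ker d\cong H^1(\sA).$$
By \eqref{ext} and Proposition \ref{cohomology},
$$\Ext^1(S_{n,m},\Q)\cong\Hom_G(S_{n,m},H^1(\sA))\cong CH^{n+m}(E^n,2m+n-1)_{\sgn},$$
as required.
\end{proof}

This completes the proof of \cite[Theorem 1.0.2]{P}. For the higher Ext groups we need one more standard fact. Let $\Omega$ denote the cobar construction. For an augmented DGA $A$, the natural map $\Omega B(A)\to A$ is a quasi-isomorphism \cite[\S2.3]{LV}.

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $\sA=\sA_E$. The hypothesis is that the map from the 1-minimal model to $\sA$ is a quasi-isomorphism. In particular $\sA$ is cohomologically connected, and we may keep $\sA'$ as above.

The 1-minimal model is a directed union of exterior algebras $\Lambda=\bigwedge(y_1,\dots,y_l)$ with $\deg y_j=1$ and $dy_j\in\bigwedge^2(y_1,\dots,y_{j-1})$. Giving $y_j$ filtration degree $2^j$ makes $d$ lower the filtration strictly. The associated graded complex of $B(\Lambda)$ therefore computes $\Tor(\Q,\Q)$ over an exterior algebra with zero differential. By the Koszul resolution, this lies in total degree zero. Passing to the union, we find that $H^j(B(\sA))=0$ for $j\ne0$.

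So the inclusion $\sH\subset B(\sA')$ is a quasi-isomorphism. We obtain $G$-equivariant quasi-isomorphisms
$$\Omega\sH\longrightarrow\Omega B(\sA')\longrightarrow\sA'\longrightarrow\sA.$$
For the first arrow, filter by the number of tensor factors. This filtration is finite in each weight, because the augmentation ideal of $\sA'$ has positive weights.

Ext groups may be computed among all equivariant comodules, since each is a union of finite-dimensional ones. For a representation $N$ of $G$, the comodule $N\otimes\sH$ is injective, as $\Hom(-,N\otimes\sH)=\Hom_G(-,N)$. Applying $\Hom(S_{n,m},-)$ to the standard resolution
$$0\to\Q\to\sH\to\sH_+\otimes\sH\to\sH_+^{\otimes2}\otimes\sH\to\cdots$$
of $\Q$ gives the complex $\Hom_G(S_{n,m},\Omega\sH)$. Hence $\Ext^i(S_{n,m},\Q)\cong\Hom_G(S_{n,m},H^i(\sA_E))$, and Proposition \ref{cohomology} finishes the proof.
\end{proof}

\begin{thebibliography}{CGJZ}

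\bibitem[B1]{B1} S. Bloch, \emph{Algebraic cycles and higher $K$-theory}, Adv. Math. 61 (1986), 267--304.

\bibitem[B2]{B2} S. Bloch, \emph{Remarks on elliptic motives}, in Regulators in Analysis, Geometry and Number Theory, Birkh\"auser, 2000.

\bibitem[BK]{BK} S. Bloch and I. Kriz, \emph{Mixed Tate motives}, Ann. of Math. 140 (1994), 557--605.

\bibitem[Ca1]{Ca1} J. Cao, \emph{Motives for an elliptic curve}, arXiv:1708.08092.

\bibitem[Ca2]{Ca2} J. Cao, \emph{Differential graded algebras over some reductive group}, arXiv:1704.01734.

\bibitem[Ch]{Ch} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977), 831--879.

\bibitem[CGJZ]{CGJZ} E. Clader, S. Grushevsky, F. Janda and D. Zakharov, \emph{Powers of the theta divisor and relations in the tautological ring}, arXiv:1605.05425.

\bibitem[I]{I} I. Iwanari, \emph{Tannaka duality and stable infinity-categories}, arXiv:1409.3321.

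\bibitem[KT]{KT} K. Kimura and T. Terasoma, \emph{Relative DGA and mixed elliptic motives}, arXiv:1010.3791.

\bibitem[Ki]{Ki} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005), 173--201.

\bibitem[Le]{Le} M. Levine, \emph{Bloch's higher Chow groups revisited}, Ast\'erisque 226 (1994), 235--320.

\bibitem[LV]{LV} J.-L. Loday and B. Vallette, \emph{Algebraic Operads}, Springer, 2012.

\bibitem[MZ]{MZ} B. Moonen and Yu. Zarhin, \emph{Hodge classes on abelian varieties of low dimension}, Math. Ann. 315 (1999), 711--733.

\bibitem[Mu]{Mu} D. Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

\bibitem[P]{P} O. Patashnick, \emph{A candidate for the abelian category of mixed elliptic motives}, arXiv:1010.4685.

\bibitem[Pr]{Pr} C. Procesi, \emph{Lie Groups: An Approach through Invariants and Representations}, Springer, 2007.

\bibitem[T]{T} M. Tavakol, \emph{The tautological ring of $M_{1,n}^{ct}$}, arXiv:1007.3091.

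\end{thebibliography}

\end{document}
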